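\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dt}{\partial_\tau}
\newcommand{\hHO}{\widehat{HO}}
\newcommand{\hS}{\widehat{SHO}}
\newcommand{\KO}{\overline{KO}}

\title{\bf Invariant Densities and Filtered Deformations\\ of $\Z$-graded Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

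\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without Spencer cohomology, of the Cheng--Kac classification of filtered deformations of Hamiltonian, odd Hamiltonian and special odd contact Lie superalgebras. A deformation preserves a symplectic or contact structure and, in the special cases, a density, which can be written down at once. The proof shows that the published statement needs a correction: for even $n$, each of $SKO(n,n+1;1)$ and $SKO'(n,n+1;1)$ has exactly one non-trivial filtered deformation. The first of these is simple.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A transitive Lie superalgebra of formal vector fields is usually identified in two steps. One finds its associated graded superalgebra, and then all filtered superalgebras with that associated graded. For Lie algebras the standard tool in the second step is Spencer cohomology [GS], [SS]. For Lie superalgebras this step concludes Kac's classification of simple infinite-dimensional linearly compact Lie superalgebras [K3]. The cases left open there were treated by Cheng and Kac [CK1], and further cases were added in [CK3].

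Let $\g=\bigoplus_{j\ge -h}\g_j$ be a $\Z$-graded Lie superalgebra with finite-dimensional components. A {\it filtered deformation} of $\g$ is a Lie superalgebra $L=L_{-h}\supset L_{-h+1}\supset\cdots$ with $[L_i,L_j]\subset L_{i+j}$, separated and complete for this filtration, such that $\Gr L\cong\g$. It is {\it trivial} if it is isomorphic to $\bar\g=\prod_j\g_j$. We prove the following theorem; the superalgebras in it are recalled in Section~2.

\begin{theorem}\label{main}
Let $\g$ be $H(2n,m)$ with $n\ge1$, $m\ge0$, or one of the following with $n\ge2$:
\[
HO(n,n),\quad SHO(n,n),\quad SHO'(n,n),\quad SHO(n,n)+\C\Phi,\quad SHO'(n,n)+\C\Phi,
\]
the central extension $\hat{\ }$ of one of these five, $SKO(n,n+1;\beta)$ or $SKO'(n,n+1;\beta)$, $\beta\in\C$. Then $\g$ has a non-trivial filtered deformation exactly in the following cases, and it is then unique:
\begin{itemize}
\item[(a)] $n$ is even and $\g=SHO'(n,n)$, $\hS(n,n)$ or $\hS{}'(n,n)$;
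\item[(b)] $n$ is odd and $\g=SKO(n,n+1;\frac{n+2}n)=SKO'(n,n+1;\frac{n+2}n)$;
\item[(c)] $n$ is even and $\g=SKO(n,n+1;1)$ or $SKO'(n,n+1;1)$.
\end{itemize}
These deformations are simple, except for those of $\hS{}'(n,n)$ and $SKO'(n,n+1;1)$. Those of $SHO'(n,n)$ and $\hS(n,n)$ are isomorphic Lie superalgebras. No filtered deformation of $\hS{}'(n,n)$ is simple.
\end{theorem}

Triviality and uniqueness are proved with filtration-preserving isomorphisms, while the non-trivial deformations differ from $\bar\g$ even as topological Lie superalgebras.

Apart from (c), Theorem~\ref{main} consists of Theorems 4.1--4.4, 5.1 and 5.2 of [CK1] and the auxiliary cases of Remarks 4.1--4.3 there. {\it Case} (c) {\it contradicts Theorem 4.3 of} [CK1], which asserts that these two superalgebras have only trivial deformations. So that theorem cannot be proved as stated. We prove it for all other $(n,\beta)$, construct the counterexample, and locate the error in Remark~\ref{slip}.

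The proof in [CK1] decomposes each $\g$ under a reductive subalgebra, lists the invariant Spencer cochains, and tests them one by one. It also needs prolongation theorems from [CK2], separate arguments for small $n$, and a direct check of the Jacobi identity for the deformed brackets. None of this is needed here. We let $L$ act on a formal supermanifold, where every tensor at the origin fixed by $L_0$ extends to an invariant tensor field. By Darboux's theorem $L$ then consists of Hamiltonian or contact fields. In the special cases $L$ also fixes a density $\rho$. Invariance under $sl_n$ leaves two parameters in $\rho$, and one linear equation removes one of them. The outcome is $L=\rho^{-1}\bar\g$, which gives existence as well as uniqueness.

The ingredients have the following sources. For Lie algebras, describing a filtered deformation as the stabilizer of a differential form is an old idea, see [SS], [K2]. Lifting a reductive subalgebra by Whitehead's lemma is also done in [CK1, Proposition 2.4]. The deformation (b) is due to Kotchetkoff [Ko], and (a) to [CK1]. Both are known to be stabilizers of deformed volume forms [CaK1, \S5], [CaK2], and $SKO'$ is defined as the stabilizer of a density in [LS]. Formula (\ref{cartan}) and the equation $\Delta_{s-2}\rho=0$ are contact versions of the Cartan formula and the master equation for semidensities in odd symplectic geometry [Kh]. Our contribution is to show that every deformation arises from such a density, and to find the missing one.

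Section 1 contains three general lemmas, Section 2 the examples and the basic identity, and Section 3 the realization by vector fields. Section 4 determines the density, and Section 5 treats the non-trivial deformations.

The ground field is $\C$. Subspaces are $\Z_2$-graded. For complete superalgebras, the words {\it simple}, {\it perfect} and {\it derived algebra} refer to closed ideals.

\section{Invariant tensors of transitive Lie superalgebras}

Let $\OO$ be the superalgebra of formal power series in finitely many even and odd variables $z_i$, with maximal ideal $\m$. An action of a Lie superalgebra $L$ on $\OO$ by vector fields is {\it transitive} if the values of these fields at the origin fill the tangent space. The tangent space is then $L/L_0$, where the {\it isotropy subalgebra} $L_0$ consists of the elements vanishing at the origin. We use the realization theorem ([GS], [B], and [K1], [Sc] in the super case): {\it every subalgebra of finite codimension in a Lie superalgebra is the isotropy subalgebra of some transitive action.}

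Fix a transitive action. A {\it tensor module} is a free $\OO$-module $M$ of finite rank with an action of $L$ satisfying the Leibniz rule, for example the module of $k$-forms. Its fibre $M(0)=M/\m M$ is an $L_0$-module. The three lemmas below are standard, and we include their short proofs.

\begin{lemma}\label{frob}
Let $M$ be a tensor module.

{\rm (a)} Evaluation at the origin is a bijection $M^L\to M(0)^{L_0}$.

{\rm (b)} Every $L_0$-invariant line $\ell\subset M(0)$ is spanned by $\theta(0)$ for some $\theta\in M$ with $L\theta\subset\OO\theta$.
\end{lemma}

\begin{proof}
Define a map of $L$-modules $j:M\to\Hom_{U(L_0)}(U(L),M(0))$ by $j(v)(u)=(uv)(0)$. Choose $X_i\in L$ with values $\partial/\partial z_i$ at the origin. By the Poincar\'e--Birkhoff--Witt theorem, an element of the target is an arbitrary family of values on the ordered monomials $X^\alpha$. If $v\in\m^kM$, then $j(v)(X^\alpha)$ is zero for $|\alpha|<k$ and equals $(\partial^\alpha v)(0)$ for $|\alpha|=k$. So $j$ is triangular, hence bijective. The invariants in the target are the maps factoring through the augmentation of $U(L)$, which gives (a).

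For (b), let $N$ be the set of $v$ such that $j(v)$ takes values in $\ell$. It is stable under $L$ and, by the Leibniz rule, under $\OO$. It contains some $\theta$ with $\theta(0)\ne0$. The lowest Taylor term of any element of $N$ has coefficients in $\ell$, so successive approximation gives $N=\OO\theta$.
\end{proof}

In even variables $x_1,\dots,x_n$ and odd variables $\xi_1,\dots,\xi_n,\tau$, let
\[
\Omega=d\tau+\textstyle\sum_i(\xi_i\,dx_i-x_i\,d\xi_i).
\]
We take $d$ to be even, so $\ker\Omega$ is spanned by $\partial_{x_i}-\xi_i\dt$ and $\partial_{\xi_i}+x_i\dt$. The variable $\tau$ has {\it weight} $2$; all other variables have weight $1$.

\begin{lemma}[Darboux]\label{darboux}
{\rm (a)} A closed even or odd $2$-form $\omega$ with $\omega(0)$ non-degenerate is carried to the constant form $\omega(0)$ by a change of variables tangent to the identity.

{\rm (b)} Let $\theta$ be an odd $1$-form in $n|n+1$ variables such that $\theta(0)\ne0$ and $d\theta(0)$ is non-degenerate on $\ker\theta(0)$. In suitable coordinates $\theta$ is an invertible multiple of $\Omega$.
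\end{lemma}

\begin{proof}
(a) The lowest non-constant term $\eta$ of $\omega$ is closed, hence exact. By non-degeneracy $\eta=d\iota_Y\omega(0)=Y\omega(0)$ for an even field $Y$ of positive degree. Applying $e^{-Y}$ removes $\eta$ and otherwise changes only higher terms. Iterate.

(b) After a linear change, $\theta$ has no terms of weight $1$, and its part of weight $2$ has the form $\Omega+dq$ with $q$ quadratic in $x,\xi$. Absorb $q$ into $\tau$. Since $d\Omega$ is non-degenerate on $\ker\Omega$, the lowest term of $\theta-\Omega$ can be written as $g\Omega+\iota_Yd\Omega=g\Omega+Y\Omega$, with $\Omega(Y)=0$ and with $g,Y$ even of positive weight. Apply $e^{-Y}$, multiply by $1-g$, and iterate.
\end{proof}

Let $G$ be a $\Z$-graded Lie superalgebra of finite depth with finite-dimensional components, and put $G_{(k)}=\prod_{j\ge k}G_j$. A closed subalgebra $L\subset\bar G$, with $L_k=L\cap G_{(k)}$, is a filtered deformation of $\Gr L\subset G$. Two closed subspaces, one inside the other, coincide if they have the same associated graded.

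\begin{lemma}\label{levi}
Let $\A$ be a semisimple subalgebra of $(G_0)_{\bar0}$ and $L\subset\bar G$ a closed subalgebra with $\A\subset\Gr L$. Then $\A\subset\gamma(L)$ for a filtered automorphism $\gamma$ of $\bar G$ inducing the identity on $G$.
\end{lemma}

\begin{proof}
Put $\g=\Gr L$ and suppose that $\A\subset L+G_{(k)}$, as is true for $k=1$. For $a\in\A$ there is an even $c(a)\in G_k$, unique modulo $\g_k$, with $a+c(a)\in L_0+G_{(k+1)}$. The last space is a subalgebra, so $c$ is a $1$-cocycle of $\A$ with values in $G_k/\g_k$. By Whitehead's first lemma, $c(a)\equiv[a,Y_k]$ for some even $Y_k\in G_k$. Then $\A\subset e^{\ad Y_k}L+G_{(k+1)}$. The successive automorphisms $e^{\ad Y_k}$ have a convergent product $\gamma$.
\end{proof}

\section{The $\Z$-graded Lie superalgebras and the operators $\Delta_s$}

The definitions below are those of [K3], [CK2]. The superalgebra $H(2n,m)$, respectively $HO(n,n)$, consists of the polynomial vector fields annihilating a constant non-degenerate even $2$-form on $\C^{2n|m}$, respectively odd $2$-form on $\C^{n|n}$. Both have depth $1$. For the odd series we fix $n\ge2$ and drop it from the notation.

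Let $\OO=\C[[x,\xi,\tau]]$. Write $\sigma_f=(-1)^{p(f)}$, where $p(f)$ is the parity of $f$ as a power series, and put
\[
E=\sum_i(x_i\partial_{x_i}+\xi_i\partial_{\xi_i}),\qquad
\Delta=\sum_i\partial_{x_i}\partial_{\xi_i},\qquad
\{f,g\}=\sum_i(\partial_{x_i}f\,\partial_{\xi_i}g+\sigma_f\,\partial_{\xi_i}f\,\partial_{x_i}g).
\]
The vector fields preserving $\OO\Omega$ are the fields
\[
X_f=(2-E)f\cdot\dt-\sigma_f\,\dt f\cdot E-\{f,\cdot\},\qquad f\in\OO .
\]
They form the completed odd contact superalgebra $\KO$. We identify it with $\OO$, with reversed parity and bracket
\begin{equation}\label{bracket}
[f,g]=X_f(g)+2\sigma_f(\dt f)\,g .
\end{equation}
A monomial of weight $k+2$ has degree $k$. Thus $KO_{-2}=\C1$ and $KO_{-1}=\langle x_i,\xi_i\rangle$, with $[x_i,\xi_j]=-\delta_{ij}$ and $[1,f]=2\dt f$. Each of $G=H(2n,m)$, $HO$, $KO$ is {\it transitive}: an element of $G_j$, $j\ge0$, that commutes with $G_{-1}$ is zero. We write $G_-$ for the negative part. Put
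\[
\Phi=\sum_ix_i\xi_i,\qquad\Xi=\xi_1\cdots\xi_n,\qquad\Delta_s=\Delta+(E-s)\dt\quad(s\in\C).
\]
The remaining superalgebras are as follows.
\begin{itemize}
\item $SKO'(\beta)=\ker\Delta_{n\beta}\subset KO$. It equals $SKO(\beta)$ unless $\beta=1$ or $\beta=\frac{n-2}n$. In these cases $SKO(\beta)$ is cut out by the vanishing of the coefficient of $\tau\Xi$, respectively $\Xi$.
\item $\hHO=\ker\dt\subset KO$, and $\hS{}'=\hHO\cap\ker\Delta$. The subalgebra $\hS\subset\hS{}'$ is cut out by the vanishing of the coefficient of $\Xi$. One may add $\C\Phi$ to $\hS$ or $\hS{}'$.
\item The quotients of these five subalgebras of $\hHO$ by the center $\C1$ are $HO$, $SHO'$, $SHO$, $SHO+\C\Phi$ and $SHO'+\C\Phi$.
\end{itemize}
We use the known fact that $SKO(\beta)$ is simple [K3], [CK2], and hence perfect.

On $\C[x,\xi]$ the operator $\Delta$ becomes the de Rham differential once each monomial in $\xi$ is replaced by the complementary monomial in $dx$, with a suitable sign. So $\hS=\Delta\C[x,\xi]$ by the Poincar\'e lemma. On $\C[x,\xi]$ we also have $\ad\xi_1=\partial_{x_1}$, which is surjective and commutes with $\Delta$. Therefore
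\begin{equation}\label{perfect}
\hS=[\xi_1,\hS],
\end{equation}
and $\hS$ is perfect too.

The elements $x_i\xi_j$ span $gl_n$, which acts on $\OO$ by linear substitutions, and all the odd series contain $sl_n$. The $sl_n$-modules $S^a\C^n$ and $\Lambda^b\C^n$ are irreducible, and they are isomorphic only for $(a,b)=(0,0),(1,1),(0,n)$. Hence the $sl_n$-invariants in $\OO$ have the basis $1,\Phi,\Xi,\tau,\tau\Phi,\tau\Xi$. On this basis $\Delta_s1=\Delta_s\Xi=0$ and
\begin{equation}\label{table}
\Delta_s\Phi=n,\quad\Delta_s\tau=-s,\quad\Delta_s(\tau\Phi)=-n\tau+(2-s)\Phi,\quad\Delta_s(\tau\Xi)=(n-s)\Xi .
\end{equation}

We define the action of $\KO$ on {\it densities} by
\[
\pi_s(f)u=X_f(u)-\sigma_f(\Delta_sf)\,u,\qquad u\in\OO .
\]
This is a representation, and it makes $\OO$ a tensor module. Indeed, $\sigma_f\Delta_sf$ is a linear combination of two $1$-cocycles with values in $\OO$. One is $\operatorname{div}X_f=-2\sigma_f\Delta_1f$, and the other is the term $\sigma_f\dt f$ in (\ref{bracket}).

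\begin{lemma}\label{identity}
We have $\Delta_{s-2}\Delta_s=0$, and
\begin{align}
\pi_s(f)u&=f\,\Delta_{s-2}u-\sigma_f\,\Delta_s(fu),\label{cartan}\\
\pi_{s+2}(f)(gu)&=[f,g]\,u+(-1)^{(p(f)+1)p(g)}g\,\pi_s(f)u .\label{product}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from $\Delta^2=\dt^2=\Delta\dt+\dt\Delta=0$ and $\Delta E=(E+2)\Delta$. The Leibniz rule gives
\[
\Delta_s(fu)=(\Delta_sf)u+\sigma_ff\Delta_su+\sigma_f\bigl(\{f,u\}+\sigma_f\,\dt f\cdot Eu+Ef\cdot\dt u\bigr).
\]
The last parenthesis equals $2f\dt u-X_f(u)$, and $\Delta_s+2\dt=\Delta_{s-2}$. This proves (\ref{cartan}). Formula (\ref{product}) follows from (\ref{bracket}) and $\Delta_{s+2}=\Delta_s-2\dt$.
\end{proof}

\begin{corollary}\label{stab}
Let $\rho\in\OO$ be even and invertible, with $\Delta_{s-2}\rho=0$. The stabilizer $\{f\mid\pi_s(f)\rho=0\}$ is $\rho^{-1}\ker\Delta_s$. For $f,g$ in it,
\begin{equation}\label{exact}
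\rho\,[f,g]=-\sigma_f\,\Delta_{s+2}(\rho fg).
\end{equation}
In particular $\rho[f,g]$ lies in $\ker\Delta_s$ and has no term $\tau\Xi$. It has no term $\Xi$ if $s=n-2$, or if $\rho,f,g$ are independent of $\tau$.
\end{corollary}

\begin{proof}
The first claim is (\ref{cartan}). By (\ref{product}) we have $\rho[f,g]=\pi_{s+2}(f)(g\rho)$, and (\ref{cartan}) turns this into (\ref{exact}). Finally, $\Delta$ lowers the degree in $\xi$. So $\Delta_{s+2}F$ has no term $\tau\Xi$, and its coefficient of $\Xi$ is $n-s-2$ times the coefficient of $\tau\Xi$ in $F$.
\end{proof}

\section{Realization of filtered deformations by vector fields}

\begin{proposition}\label{embed}
Let $G$ be $H(2n,m)$, $HO$ or $KO$. Let $\g\subset G$ be a graded subalgebra containing $G_-$ and, in the first two cases, $sp_{2n}$, respectively $sl_n$. Every filtered deformation $L$ of $\g$ is isomorphic to a closed subalgebra of $\bar G$ with associated graded $\g$.
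\end{proposition}

\begin{proof}
Let $L$ act transitively with isotropy subalgebra $L_0$.

Suppose first that the depth is $1$. Then $L_0$ acts on the tangent space $L/L_0=G_{-1}=V$ through $\g_0$, so it fixes the constant form defining $G$. By Lemma~\ref{frob}(a) this form extends to an $L$-invariant $2$-form $\omega$. Now $d\omega(0)$ is a $\g_0$-invariant $3$-form on $V$ of the same parity as $\omega$.
\begin{itemize}
\item If $\omega$ is even, $d\omega(0)$ lies in $\Lambda^3V_{\bar0}^*\oplus(V_{\bar0}^*\otimes S^2V_{\bar1}^*)$. Here $-1\in Sp_{2n}$ acts by $-1$.
\item If $\omega$ is odd, it lies in $(\Lambda^2V_{\bar0}^*\otimes V_{\bar1}^*)\oplus S^3V_{\bar1}^*$, with $V_{\bar1}=\C^n=V_{\bar0}^*$. The center of $SL_n$ acts on the first summand by a non-trivial character, and the second is a non-trivial irreducible module.
\end{itemize}
So $d\omega(0)=0$, and $d\omega=0$ by Lemma~\ref{frob}(a). Lemma~\ref{darboux}(a) now gives a homomorphism $\iota:L\to\bar G$ inducing the identity on $G_-$.

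Next let $G=KO$. The hyperplane $L_{-1}/L_0$ in $L/L_0$ is $L_0$-invariant. By Lemma~\ref{frob}(b) it is the kernel of $\theta(0)$ for an odd $1$-form $\theta$ with $L\theta\subset\OO\theta$. For $X,Y\in L_{-1}$ the functions $(X\theta)(Y)$ and $(Y\theta)(X)$ vanish at the origin, so Cartan's formula gives $d\theta(X,Y)(0)=\pm\theta([X,Y])(0)$. The bracket $\g_{-1}\times\g_{-1}\to\g_{-2}$ is non-degenerate, so Lemma~\ref{darboux}(b) applies. It gives a homomorphism $\iota:L\to\bar G$ inducing a graded automorphism of $G_-$. Every such automorphism comes from an element of $GL_n$ and a dilation $(x,\xi,\tau)\mapsto(\lambda x,\lambda\xi,\lambda^2\tau)$, and these act on $\bar G$. So we may again assume that $\iota$ induces the identity on $G_-$.

In both cases $\iota^{-1}(G_{(j)})=L_j$ for $j\le0$. By transitivity of $G$, for $j\ge0$ we have
\[
L_{j+1}=\{a\in L_j\mid[a,L_{-1}]\subset L_j\},
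\]
and likewise in $\bar G$. Since $G_{(-1)}=\iota(L_{-1})+G_{(0)}$, induction gives $\iota^{-1}(G_{(j)})=L_j$ for all $j$. Hence $\iota$ is a filtered isomorphism onto a closed subalgebra. The map $\Gr\iota:\g\to G$ is the identity on $G_-$, so by transitivity and induction on the degree it is the given inclusion.
\end{proof}

Taking $\g=G$, we obtain:

\begin{theorem}\label{H}
All filtered deformations of $H(2n,m)$, $HO$ and $KO$ are trivial.
\end{theorem}

The other superalgebras of depth $1$ reduce to depth $2$. By (\ref{bracket}), the adjoint module $\KO$ is a tensor module of rank one. By Lemma~\ref{frob}(a), the centralizer in $\KO$ of a transitive subalgebra therefore has dimension at most $1$. Now let $\g\subset HO$ be as in Proposition~\ref{embed}, and let $\hat\g\subset\hHO$ be its preimage. A deformation $L\subset\overline{HO}$ of $\g$ has a preimage in the completion of $\hHO$. This preimage is a deformation of $\hat\g$ with center $\C1$. Thus we have:

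\begin{corollary}\label{center}
Every filtered deformation of $\g$ is the quotient of a filtered deformation of $\hat\g$ by its center, which is non-zero.
\end{corollary}

\section{Invariant densities and triviality of filtered deformations}

Let $\g$ be one of the superalgebras of depth $2$ in Theorem~\ref{main}, and $L$ a filtered deformation of it. By Proposition~\ref{embed} and Lemma~\ref{levi} we may assume that $sl_n\subset L\subset\KO$ and $\Gr L=\g$. Put
\[
\varphi=\Xi\quad(n\text{ even}),\qquad\varphi=\tau\Xi\quad(n\text{ odd}).
\]
Every even $sl_n$-invariant power series with constant term $1$ has the form
\begin{equation}\label{ansatz}
1+a\,\tau\Phi+b\,\varphi,\qquad a,b\in\C .
\end{equation}
The conjugations below are by $sl_n$-invariant elements of positive degree, so they keep our assumptions on $L$.

\begin{proposition}\label{taufree}
If $\g\subset\hHO$, we may assume that the elements of $L$ are independent of $\tau$.
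\end{proposition}

\begin{proof}
For $f\in L_0$ we have $(\dt f)(0)=0$, so $L_0$ acts trivially on the fibre of the adjoint module. By Lemma~\ref{frob}(a) there is an even series $z$ with $z(0)=1$ and $[L,z]=0$. It has the form (\ref{ansatz}). The series $[z,z]$ also commutes with $L$. It is odd, so it vanishes at the origin, and hence is zero.

Write $z=z_0+\tau z_1$ with $z_0,z_1$ independent of $\tau$. Then $z_0$ does not involve $x$, and setting $\tau=0$ in $[z,z]$ gives $2\bigl((2-E)z_0\bigr)z_1$. So $z_1=0$. Thus $z=1$ for odd $n$, and $z=1+b\Xi$ for even $n$. In the second case $[\tau\Xi,1]=-2\Xi$ and $[\tau\Xi,\Xi]=0$, so conjugation by $e^{\frac b2\ad\tau\Xi}$ makes $z=1$. Then $2\dt f=[1,f]=0$ for all $f\in L$.
\end{proof}

\begin{proposition}\label{gl}
If $gl_n\subset\g\subset\hHO$, then $L$ is trivial.
\end{proposition}

\begin{proof}
Take $L$ independent of $\tau$. By complete reducibility it contains an $sl_n$-invariant lift $\Phi+t\Xi$ of $\Phi$. For even $n$, parity forces $t=0$. For odd $n$ we have $[\Xi,\Phi]=n\Xi$, and conjugation by $e^{-\frac tn\ad\Xi}$ makes $t=0$. So $gl_n\subset L$.

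Let $\lambda(a,b)=(a,0,\dots,0,-1,\dots,-1)$, with $b$ entries $-1$. By Pieri's rule, $S^a\C^n\otimes\Lambda^b(\C^n)^*$ is multiplicity free, and its highest weights are among $\lambda(a,b)$ and $\lambda(a-1,b-1)$. So the even and the odd part of $\C[x,\xi]$ are each multiplicity free under $gl_n$. Hence the closed submodule $L$ is a product of homogeneous irreducible submodules, and $L=\bar\g$.
\end{proof}

In the remaining cases $\g\subset\ker\Delta_s$. We take $s=n\beta$ for $SKO(\beta)$ and $SKO'(\beta)$, and $s=n$ for $\hS$ and $\hS{}'$.

\begin{proposition}\label{density}
In these cases $L\cong\rho^{-1}\bar\g$ with $\rho=1+b\varphi$. Here $b=0$ unless $n$ is even and $s=n$, or $n$ is odd and $s=n+2$.
\end{proposition}

\begin{proof}
For $\hS$ and $\hS{}'$, first apply Proposition~\ref{taufree}. If $f\in L_0$, then $(\Delta_sf)(0)=0$, because the part of $f$ of weight $2$ lies in $\g_0$. By Lemma~\ref{frob}(a) there is an even $\rho$ with $\rho(0)=1$ and $\pi_s(L)\rho=0$. It is $sl_n$-invariant, so it has the form (\ref{ansatz}).

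Put $u=\Delta_{s-2}\rho$. For $f\in L$, formula (\ref{cartan}) gives $fu=\sigma_f\Delta_s(f\rho)$, and then
\[
\pi_{s-2}(f)u=f\,\Delta_{s-4}\Delta_{s-2}\rho-\Delta_{s-2}\Delta_s(f\rho)=0 .
\]
So $u$ is an invariant density. It is odd, so $u(0)=0$, and Lemma~\ref{frob}(a) yields
\[
\Delta_{s-2}\rho=0 .
\]
By (\ref{table}), this means that $a=0$ and, for odd $n$, that $(n+2-s)b=0$.

Suppose that $n$ is even and $s\ne n$. By (\ref{cartan}) and (\ref{table}), the operator $\pi_s(\tau\Xi)$ sends $1$ to $(n-s)\Xi$ and kills $\Xi$. So conjugating $L$ by $e^{t\ad\tau\Xi}$ replaces $b$ by $b+t(n-s)$, and we can make $b=0$. This step does not occur for $\hS$ and $\hS{}'$, where $L$ and $\rho$ remain independent of $\tau$.

By Corollary~\ref{stab} we have $\rho L\subset\ker\Delta_s$. This gives $\rho L\subset\bar\g$ for $\g=SKO'(\beta)$ and $\g=\hS{}'$. If $\g=SKO(\beta)$ or $\hS$, then $\g$ is perfect, and so is $L$. The last part of Corollary~\ref{stab} then gives $\rho L\subset\bar\g$ again. Multiplication by $\rho$ does not change leading terms, so $\rho L=\bar\g$.
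\end{proof}

Suppose that $\g=\hS$ and $b\ne0$. The centralizer of $\rho^{-1}\bar\g$ in $\KO$ is $\C1$, and $1\notin\rho^{-1}\bar\g$ because $\rho\notin\bar\g$. So this deformation has no center, and by Corollary~\ref{center} it gives no deformation of $SHO$. Together with Theorem~\ref{H}, Corollary~\ref{center} and Propositions~\ref{gl} and~\ref{density}, this proves:

\begin{theorem}\label{trivial}
Outside the cases {\rm (a), (b), (c)}, all filtered deformations of the superalgebras in Theorem~\ref{main} are trivial.
\end{theorem}

\begin{remark}
Remarks 4.2 and 4.3 of [CK1] mention, without proof, non-trivial non-simple deformations of $SHO+\C\Phi$ and $\hS+\C\Phi$. By Theorem~\ref{trivial} there are none.
\end{remark}

\section{Existence and uniqueness of non-trivial filtered deformations}

Let $\g$ be one of the superalgebras of depth $2$ in (a), (b) or (c). Thus $s=n$ in (a) and (c), and $s=n+2$ in (b). Put
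\[
\tilde\g=(1+\varphi)\,\bar\g\subset\KO .
\]

\begin{proposition}\label{exist}
The space $\tilde\g$ is a filtered deformation of $\g$, and every filtered deformation of $\g$ is isomorphic to $\bar\g$ or to $\tilde\g$. Transported to $\bar\g$, the bracket of $\tilde\g$ is
\begin{equation}\label{deformed}
[f,g]_\varphi=[f,g]-\sigma_f\,\Delta_{s+2}(\varphi fg).
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho=1-\varphi=(1+\varphi)^{-1}$. Then $\Delta_{s-2}\rho=0$ by (\ref{table}). Corollary~\ref{stab} shows that $\tilde\g=\rho^{-1}\bar\g$ is a subalgebra, and clearly $\Gr\tilde\g=\g$. Formula (\ref{deformed}) follows from (\ref{exact}) applied to $\rho$ and to $1$. Dilations preserve $\bar\g$ and multiply $\varphi$ by an arbitrary non-zero scalar. So in Proposition~\ref{density} every $b\ne0$ can be replaced by $-1$.
\end{proof}

In cases (a) and (b) the extra term in (\ref{deformed}) depends only on the restrictions of $f$ and $g$ to $\xi=\tau=0$. For $f,g\in\C[[x]]$ it equals $[\varphi,fg]-(\Delta_s\varphi)fg$, by Lemma~\ref{identity}. This is $[\Xi,fg]$ in case (a) and $[\tau\Xi,fg]+2fg\,\Xi$ in case (b). So we recover the brackets (5.1) and (5.10) of [CK1], the first up to the overall sign of the bracket on $\hHO$. The bracket (5.9) there is the quotient of the first by its center $\C(1-\Xi)$.

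\begin{theorem}\label{SHO}
Let $n$ be even. Each of $SHO'$, $\hS$, $\hS{}'$ has exactly one non-trivial filtered deformation. Those of $SHO'$ and $\hS$ are isomorphic and simple. No filtered deformation of $\hS{}'$ is simple.
\end{theorem}

\begin{proof}
Let $S\subset S'$ be the deformations $\tilde\g$ of $\hS$ and $\hS{}'$. We saw that $S$ is perfect, has no center, and does not contain $1$. On the other hand $1=(1+\Xi)(1-\Xi)$ is a central element of $S'$. Therefore $S'=S\oplus\C1$ as Lie superalgebras, and $S'/\C1\cong S$ is a filtered deformation of $SHO'$. Uniqueness follows from Proposition~\ref{exist} and Corollary~\ref{center}.

The three deformations are non-trivial. First, $S$ has no center, while the completion of $\hS$ has one. Second, $S'/\C1$ is perfect, while the completion of $SHO'$ is not, by Corollary~\ref{stab}. Third, the center of $S'$ is not in its derived algebra, while $1=-[x_1,\xi_1]$ in $\hS{}'$. Both deformations of $\hS{}'$ have a center, so neither is simple.

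Let $I$ be a non-zero closed ideal of $S'/\C1$. By transitivity, the ideal $\Gr I$ of $SHO'$ meets $\langle x_i,\xi_i\rangle$. This space is irreducible under $sl_n$, $x_1^2$ and $\xi_1\xi_2$, so it lies in $\Gr I$. By (\ref{perfect}), $\Gr I\supset SHO$. Hence $I$ has codimension at most $1$. Since $S'/\C1$ is perfect, $I=S'/\C1$.
\end{proof}

\begin{theorem}\label{SKO}
In cases {\rm (b)} and {\rm (c)}, $\tilde\g$ is the only non-trivial filtered deformation of $\g$. It is simple unless $\g=SKO'(1)$.
\end{theorem}

\begin{proof}
First let $\g=SKO(\beta)$. Since $\g$ is simple, so is $\tilde\g$. By Proposition~\ref{exist} it remains to show that there is no topological isomorphism $\Psi:\tilde\g\to\bar\g$. We compare the centralizers of $sl_n$.

In any filtered deformation $M$ of $\g$, an even element $y\notin M_0$ leaves invariant no open subspace $U\subset M_0$. Indeed, the leading term of $y$ is $\sum c_j\xi_j$ with some $c_i\ne0$. For large $k$ the space $U$ contains a lift of $x_i^{k+2}$, and $(\ad y)^{k+1}$ sends this lift to an element with leading term $(k+2)!\,c_i^{k+1}x_i$, which is not in $M_0$.

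The subalgebra $sl_n\subset\tilde\g$ preserves every term of the filtration. So $\Psi(sl_n)$ preserves arbitrarily small open subspaces, and hence lies in $\g_{(0)}$. Being simple, it does not meet the pronilpotent ideal $\g_{(1)}$. It therefore projects isomorphically onto $sl_n\subset(\g_0)_{\bar0}\cong gl_n$. By Lemma~\ref{levi} with $G=\g$, we may assume that $\Psi(sl_n)=sl_n$. Then $\Psi$ identifies the two centralizers of $sl_n$. By (\ref{table}) these are
\[
C=\langle1,\ \Xi,\ T\rangle,\qquad\tilde C=(1+\varphi)C,\qquad\text{where }T=\tau+\beta\Phi .
\]

In case (b) their odd parts are spanned by $1$ and by $1+\tau\Xi$. But $[1,1]=0$, whereas $[1+\tau\Xi,1+\tau\Xi]=4\Xi$.

In case (c) both odd parts equal $\langle1,\Xi\rangle$, and the even parts are spanned by $T$ and by $T+\tau\Xi$. On the odd part $\ad T$ is the scalar $-2$, whereas
\[
[T+\tau\Xi,1]=-2-2\Xi,\qquad[T+\tau\Xi,\Xi]=-2\Xi ,
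\]
which is a Jordan block. In both cases $C\not\cong\tilde C$, so $\Psi$ does not exist.

Finally let $\g=SKO'(1)$. By Corollary~\ref{stab} and the perfectness of $SKO(1)$, the derived algebras of $\tilde\g$ and $\bar\g$ are the two deformations of $SKO(1)$ just distinguished. So $\tilde\g$ is neither trivial nor simple.
\end{proof}

Theorems~\ref{trivial}, \ref{SHO} and \ref{SKO} together prove Theorem~\ref{main}. The two remarks below are not used in the proof.

\begin{remark}\label{slip}
In the computation before Proposition 4.6 of [CK1], for $\beta=1$, there are two invariant $1$-cochains $b_1,b_2$ of degree $n$, and $db_1,db_2$ are stated to be linearly independent. They are not. We have
\[
[\tau\Xi,1]=-2\Xi,\qquad[\tau\Xi,x_i]=-(\tau+\Phi)\,\partial_{\xi_i}\Xi,\qquad[\tau\Xi,\xi_i]=0 .
\]
So the restriction of $\ad\tau\Xi$ to $\g_-$, which is a cocycle, is a non-zero combination of $b_1$ and $b_2$. One cohomology class survives, and it is the class of the extra term in (\ref{deformed}).
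\end{remark}

\begin{remark}
The simple superalgebra $L=(1+\Xi)\,\overline{SKO}(n,n+1;1)$, $n$ even, does not appear in the list of [K3] as reproduced in [CaK1], [CaK2], and we know of no earlier construction of it. It is not a member of that list under another name. Its subalgebra $L_0$ is maximal, has codimension $(n|n+1)$, and contains all exponentiable elements by the proof of Theorem~\ref{SKO}. Since $L_{-1}/L_0$ is the only irreducible submodule of $L/L_0$, the subalgebra $L_0$ determines the filtration, and so it does not come from an irreducible gradation of $L$. For the listed superalgebras, the maximal open subalgebras containing all exponentiable elements are enumerated in [CaK1, Theorem 11.1]; see also [CaK2, \S3]. The non-graded ones occur only in $H(k,1)$, $SHO^\sim(k,k)$ and $SKO^\sim(k,k+1)$. Their codimension is $(k|k)$, or $(k|k+1)$ with $k$ odd.
\end{remark}

\section*{References}
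\small
\begin{description}
\item[{[B]}] Blattner, R. J.: {\it Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. {\bf 144} (1969) 457--474.
\item[{[CaK1]}] Cantarini, N.; Kac, V. G.: {\it Infinite-dimensional primitive linearly compact Lie superalgebras}, Adv. Math. {\bf 207} (2006) 328--419.
\item[{[CaK2]}] Cantarini, N.; Kac, V. G.: {\it Automorphisms and forms of simple infinite-dimensional linearly compact Lie superalgebras}, arXiv:math/0601292.
\item[{[CK1]}] Cheng, S.-J.; Kac, V. G.: {\it Generalized Spencer cohomology and filtered deformations of $\Z$-graded Lie superalgebras}, Adv. Theor. Math. Phys. {\bf 2} (1998) 1141--1182.
\item[{[CK2]}] Cheng, S.-J.; Kac, V. G.: {\it Structure of some $\Z$-graded Lie superalgebras of vector fields}, Transform. Groups {\bf 4} (1999) 219--272.
\item[{[CK3]}] Cheng, S.-J.; Kac, V. G.: {\it Addendum to} [CK1], Adv. Theor. Math. Phys. {\bf 8} (2004) 697--709.
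\item[{[GS]}] Guillemin, V.; Sternberg, S.: {\it An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. {\bf 70} (1964) 16--47.
\item[{[K1]}] Kac, V. G.: {\it Lie superalgebras}, Adv. Math. {\bf 26} (1977) 8--96.
\item[{[K2]}] Kac, V. G.: {\it Description of filtered Lie algebras associated with graded Lie algebras of Cartan type}, Math. USSR Izv. {\bf 8} (1974) 801--835.
\item[{[K3]}] Kac, V. G.: {\it Classification of infinite-dimensional simple linearly compact Lie superalgebras}, Adv. Math. {\bf 139} (1998) 1--55.
\item[{[Kh]}] Khudaverdian, H.: {\it Semidensities on odd symplectic supermanifolds}, arXiv:math/0012256.
\item[{[Ko]}] Kotchetkoff, Yu.: {\it D\'eformations de superalg\`ebres de Buttin et quantification}, C. R. Acad. Sci. Paris S\'er. I {\bf 299} (1984) 643--645.
\item[{[LS]}] Leites, D.; Shchepochkina, I.: {\it How to quantize the antibracket}, arXiv:math-ph/0510048.
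\item[{[Sc]}] Scheunert, M.: {\it The Theory of Lie Superalgebras}, Lecture Notes in Math. {\bf 716}, Springer, 1979.
\item[{[SS]}] Singer, I. M.; Sternberg, S.: {\it The infinite groups of Lie and Cartan I}, J. Analyse Math. {\bf 15} (1965) 1--114.
\end{description}

\end{document}
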